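\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{plain2}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{.5em}{\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{plain2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheoremstyle{def2}{\topsep}{\topsep}{}{}{\bfseries}{.}{.5em}{\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{def2}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\def\eps{\varepsilon}

\title{Nonexistence and uniqueness of the ground states with prescribed mass for the NLS on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

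\begin{document}
\maketitle

\begin{abstract}
For $m>0$ and $N\ge3$, we consider the minimization of
\[
\frac12\int_{\HH^N}|\nabla u|^2-\frac1{p+1}\int_{\HH^N}|u|^{p+1}
\qquad\text{under the constraint}\qquad \int_{\HH^N}|u|^2=m .
\]
When $p=1+4/N$ we show that there is no minimizer, whatever the mass and the dimension. When $1<p<1+4/N$ and $N=3$, we show that the minimizer is unique up to symmetries whenever it exists, which answers in this dimension a question of Banica and Duyckaerts. The first result comes from a sharp inequality: for $1<p\le1+4/(N-1)$, Weinstein's $L^2$--$L^{p+1}$ interpolation inequality holds on $\HH^N$ with its Euclidean constant, even after the whole spectral gap is subtracted from the Dirichlet integral. This solves a problem of Goel and Gupta. Equivalently, Keller's bound on the lowest eigenvalue of a Schr\"odinger operator holds on $\HH^N$ with its Euclidean constant for every exponent $\gamma\ge1/2$.
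\end{abstract}

\section{Introduction}

We are concerned with standing waves of the focusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:nls}
i\partial_t\Phi+\Delta\Phi+|\Phi|^{p-1}\Phi=0,\qquad (t,x)\in\R\times\HH^N,
\end{equation}
where $\HH^N$ is the hyperbolic space of curvature $-1$, $N\ge3$, and $1<p<2^*-1$, with $2^*=2N/(N-2)$. The spectrum of $-\Delta$ starts at
\[
\Lambda=\rho^2,\qquad \rho=\frac{N-1}2,
\]
and it is natural to measure energies from this level. For $u\in H^1(\HH^N)$ we thus write
\[
\cK(u)=\int_{\HH^N}\big(|\nabla u|^2-\Lambda|u|^2\big),\qquad
\cM(u)=\int_{\HH^N}|u|^2,\qquad \cP(u)=\int_{\HH^N}|u|^{p+1}.
\]
The flow of \eqref{eq:nls} preserves the mass $\cM$ and the energy
\[
\cE(u)=\frac12\cK(u)-\frac1{p+1}\cP(u).
\]
The function $e^{i(\mu-\Lambda)t}U(x)$, with $U>0$, solves \eqref{eq:nls} when
\begin{equation}\label{eq:stat}
-\Delta U-\Lambda U+\mu U=U^p\quad\text{in }\HH^N .
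\end{equation}

If the frequency is prescribed, the picture is complete. Mancini and Sandeep \cite{MS} proved that \eqref{eq:stat} has a positive $H^1$ solution exactly when $\mu>0$, and that this solution $U_\mu$ is unique up to isometries. We put
\[
M(\mu)=\cM(U_\mu),\qquad P(\mu)=\cP(U_\mu).
\]
Much less is known if the mass is prescribed instead.

\begin{definition}
A \emph{ground state} of mass $m>0$ is a minimizer for
\[
e(m)=\inf\{\cE(u):\ u\in H^1(\HH^N),\ \cM(u)=m\}.
\]
By \emph{symmetries} we mean the isometries of $\HH^N$ and the multiplications by complex numbers of modulus one.
\end{definition}

\begin{remark}
In $\R^N$ everything reduces, by dilation, to the positive radial solution $Q$ of $-\Delta Q+Q=Q^p$. For $p<1+4/N$ there is one ground state for each mass, up to symmetries. For $p=1+4/N$ there is one only if $m=\|Q\|_2^2$. In $\HH^N$ there are no dilations, and for $p<1+4/N$ the function $M$ is not injective, since it diverges at both ends of $(0,\infty)$ \cite[Theorem 1.1]{GG}. Thus uniqueness for \eqref{eq:stat} does not imply uniqueness of the ground states.
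\end{remark}

The study of $e(m)$ goes back to Christianson and Marzuola \cite{CM}. For $p<1+4/N$, Banica and Duyckaerts \cite[Section 2.3]{BD} showed that ground states exist for large $m$ and not for small $m$, and they listed their uniqueness as an open question. Recently, Goel and Gupta \cite{GG} proved that ground states exist precisely on a half-line $m\ge m_0$, and that they are unique for sufficiently large $m$. For $p=1+4/N$ they ruled out ground states when $N=3$. For $N\ge4$ they could not decide whether ground states exist with mass equal to, or smaller than, $\|Q\|_2^2$.

Our first two results address these questions.

\begin{theorem}\label{thm:critical}
Let $N\ge3$ and $p=1+4/N$. Then there is no ground state of any mass. More precisely,
\begin{enumerate}
\item if $0<m\le\|Q\|_2^2$, then $e(m)=0$, and $\cE(u)>0$ whenever $\cM(u)=m$;
\item if $m>\|Q\|_2^2$, then $e(m)=-\infty$.
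\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:subcritical}
Let $N\ge3$ and $1<p<1+4/N$. There is $m_0>0$ such that a ground state of mass $m$ exists if and only if $m\ge m_0$. Moreover,
\begin{enumerate}
\item $\inf_{\mu>0}M(\mu)<m_0$;
\item if $N=3$, the ground state is unique up to symmetries for every $m\ge m_0$. In this case there is $\mu_0>0$ such that $U_\mu$ is a ground state if and only if $\mu\ge\mu_0$, and $M'>0$ on $[\mu_0,\infty)$.
\end{enumerate}
\end{theorem}

\noindent Point 2 of Theorem \ref{thm:critical} and the existence of the threshold $m_0$ are already in \cite{GG}. Point 1 of Theorem \ref{thm:subcritical} gives a negative answer to another question raised there, namely whether $m_0$ is the least mass of a positive solution.

Theorem \ref{thm:critical} follows from a functional inequality. Let
\[
\theta=\frac{N(p-1)}{2(p+1)}\in(0,1),
\]
and let $C_{N,p}$ be the best constant in the Euclidean Gagliardo--Nirenberg inequality
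\begin{equation}\label{eq:GN}
\|f\|_{p+1}^2\le C_{N,p}\,\|\nabla f\|_2^{2\theta}\,\|f\|_2^{2(1-\theta)},\qquad f\in H^1(\R^N).
\end{equation}
This constant is attained by $Q$ \cite{W}; neither of them is known in closed form. Mukherjee \cite{Mu} proved that \eqref{eq:GN} holds on $\HH^N$ with the same constant, as conjectured in \cite{CMMT}. We show that one can also subtract the whole spectral gap.

\begin{theorem}\label{thm:GN}
Let $N\ge3$ and $1<p\le1+4/(N-1)$. Then
\begin{equation}\label{eq:PGN}
\|u\|_{p+1}^2< C_{N,p}\Big(\|\nabla u\|_2^2-\frac{(N-1)^2}4\|u\|_2^2\Big)^{\theta}\|u\|_2^{2(1-\theta)}
\end{equation}
for every $u\in H^1(\HH^N)\setminus\{0\}$, and $C_{N,p}$ cannot be lowered. On the other hand, if $N\ge4$ and $p<2^*-1$ is close enough to $2^*-1$, the opposite strict inequality holds for some $u$.
\end{theorem}

For $p=1+4/N$ this is inequality (1.6) of \cite{GG}, which is proved there for $N=3$ and stated as an open problem for $N\ge4$. Dimension three is special: the substitution $u=(r/\sinh r)f$ turns $\cK$ into the Euclidean Dirichlet integral on radial functions, and even the Sobolev inequality keeps its constant \cite{BFL}. For $N\ge4$ the substitution produces an attractive potential, and the last statement of the theorem shows that some restriction on $p$ is necessary. Nguyen \cite{Ng} obtained inequalities with the full gap by rearrangement, for a different Gagliardo--Nirenberg family, whose Euclidean optimizers are explicit. His argument requires an $L^q$ norm of the gradient with $q\ge2N/(N-1)$, so it does not reach the Dirichlet integral.

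The range of $p$ in Theorem \ref{thm:GN} takes a simple form in spectral terms. Denote by $L^{(1)}_{\gamma,N}$ the best constant in Keller's problem \cite{Ke,LT}, that is, in the bound
$(-\inf\operatorname{spec}(-\Delta-V))_+^\gamma\le L^{(1)}_{\gamma,N}\int V_+^{\gamma+N/2}$ on $\R^N$.

\begin{corollary}\label{cor:keller}
Let $N\ge3$ and $\gamma\ge1/2$. For every real $V\in L^{\gamma+N/2}(\HH^N)$,
\[
\Big(\frac{(N-1)^2}4-\inf\operatorname{spec}(-\Delta-V)\Big)_+^\gamma\le L^{(1)}_{\gamma,N}\int_{\HH^N}V_+^{\gamma+N/2},
\]
and the constant is optimal. For $N\ge4$ the bound fails if $\gamma>0$ is small.
\end{corollary}

All these statements will be deduced from the study of one quantity along the branch of positive solutions,
\[
\tau(\mu)=\frac{\mu M(\mu)}{P(\mu)} .
\]
Its Euclidean counterpart is identically equal to $1-\theta$.

\begin{theorem}\label{thm:ratio}
\begin{enumerate}
\item If $N\ge3$ and $1<p\le1+4/(N-1)$, then $\tau(\mu)<1-\theta$ for every $\mu>0$.
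\item If $N=3$ and $1<p<5$, then $\tau$ is of class $C^1$ and $\tau'(\mu)>0$ for every $\mu>0$.
\end{enumerate}
\end{theorem}

To prove point 1 we write $1-\theta-\tau$ as the integral of a local quantity, and we show that this quantity is nonnegative at each point. Up to an explicit term, it is a generalized Pohozaev function of the kind introduced for uniqueness problems by Kwong and Li \cite{KL}, see also \cite{MS,SW}. The positivity of such a function would give only part of the gap (Remark \ref{rem:KL}), and the main step is a sharper lower bound. We obtain it by a second derivative test at an interior extremum; a test of this type is used for Euclidean logarithmic slopes in \cite[Proposition 2.1]{LYY}. For point 2 we adapt a technique of Noris, Tavares and Verzini \cite[Section 5]{NTV}: since the solution has Morse index one, its derivative along the branch has a simple sign structure, which can be inserted into a differentiated Pohozaev identity. See \cite{HS} for related arguments.

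\begin{remark}
We do not prove uniqueness of the ground states for $N\ne3$. Nor do we show that $M$ has a single minimum point, which is a further question in \cite{BD}, or find the largest range of $p$ for which \eqref{eq:PGN} holds when $N\ge4$.
\end{remark}

Section \ref{sec:action} collects what we need about the problem with fixed frequency. The pointwise estimate is proved in Section \ref{sec:pointwise}, and in Section \ref{sec:inequality} we derive from it Theorem \ref{thm:GN} and Corollary \ref{cor:keller}. Section \ref{sec:three} deals with dimension three and completes the proof of Theorem \ref{thm:ratio}. Theorems \ref{thm:critical} and \ref{thm:subcritical} are proved in Section \ref{sec:ground}.

\section{The variational problem with fixed frequency}\label{sec:action}

From now on we write $b=p-1$. For $\mu>0$ let
\[
I(\mu)=\inf_{u\ne0}\frac{\cK(u)+\mu\cM(u)}{\|u\|_{p+1}^2}.
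\]
We rely on the following known facts.

\begin{theorem}[{\cite{MS}, see also \cite[Section 2]{GG}}]\label{thm:MS}
Let $N\ge3$ and $1<p<2^*-1$.
\begin{itemize}
\item[(i)] There is $c>0$ such that $\cK(u)\ge c\|u\|_{p+1}^2$ for all $u\in H^1(\HH^N)$.
\item[(ii)] For every $\mu>0$, equation \eqref{eq:stat} has a unique positive solution $U_\mu\in H^1(\HH^N)$, up to isometries. It is smooth, and it is a strictly decreasing function of the distance $r$ from a point.
\item[(iii)] $I(\mu)$ is attained. Its minimizers are the nonzero multiples of $U_\mu$, up to isometries.
\end{itemize}
\end{theorem}

Testing \eqref{eq:stat} with $U_\mu$ gives
\begin{equation}\label{eq:nehari}
\cK(U_\mu)+\mu M(\mu)=P(\mu)=I(\mu)^{(p+1)/b}.
\end{equation}

Let $I_*$ be the infimum of $(\|\nabla f\|_2^2+\|f\|_2^2)/\|f\|_{p+1}^2$ over $H^1(\R^N)\setminus\{0\}$. By dilation, replacing $\|f\|_2^2$ with $\mu\|f\|_2^2$ multiplies this infimum by $\mu^{1-\theta}$. For $K,m>0$ we have
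\begin{equation}\label{eq:young}
\min_{\mu>0}\ \mu^{\theta-1}(K+\mu m)=\frac{K^\theta m^{1-\theta}}{\theta^\theta(1-\theta)^{1-\theta}} .
\end{equation}
Therefore $C_{N,p}^{-1}=\theta^\theta(1-\theta)^{1-\theta}I_*$.

\begin{lemma}\label{lem:I}
The function $I$ is concave, increasing, and bounded below by a positive constant. Furthermore,
\begin{itemize}
\item[(i)] $I(\mu')\le I(\mu)\big(1+(\mu'-\mu)M(\mu)/P(\mu)\big)$ for all $\mu,\mu'>0$;
\item[(ii)] $\mu I'(\mu)/I(\mu)=\tau(\mu)$ at every point where $I$ is differentiable;
\item[(iii)] $I(\mu)\ge I_*(\mu-\Lambda)^{1-\theta}$ for $\mu>\Lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
$I$ is an infimum of increasing affine functions, and Theorem \ref{thm:MS}(i) bounds it from below. Using $U_\mu$ as a competitor for $I(\mu')$ we get (i). Equality holds there for $\mu'=\mu$, which gives (ii). Finally, by \eqref{eq:young}, (iii) restates the validity of \eqref{eq:GN} on $\HH^N$ \cite{Mu}.
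\end{proof}

We now fix $\mu>0$, and we introduce the following functions of $r\in(0,\infty)$:
\begin{gather*}
s=\sinh r,\qquad C=\coth r,\qquad T=\tanh r,\\
y=s^\rho U_\mu,\qquad W=U_\mu^{\,b},\qquad z=-\frac{U_\mu'}{U_\mu}\ge0,\qquad X=-\frac{y'}y=z-\rho C .
\end{gather*}
With $\nu=\rho(\rho-1)$, equation \eqref{eq:stat} reads $y''=(\mu+\nu s^{-2}-W)y$. Hence
\begin{equation}\label{eq:riccati}
X'=X^2-\mu-\frac\nu{s^2}+W,\qquad W'=-b(X+\rho C)W .
\end{equation}
If $\omega$ is the area of the unit sphere of $\R^N$, then
\[
M=\omega\int_0^\infty y^2\,dr,\qquad P=\omega\int_0^\infty Wy^2\,dr.
\]

\begin{lemma}\label{lem:ends}
As $r\to0$ we have $y=O(r^\rho)$, $X=O(r^{-1})$ and $X'=O(r^{-2})$. As $r\to\infty$ we have $W\to0$ and $X\to\sqrt\mu$. In particular, $y$ decays exponentially.
\end{lemma}
\begin{proof}
The first part holds because $U_\mu$ is smooth and positive. Since $U_\mu$ is decreasing and square integrable, $W\to0$. Thus $y$ is eventually convex. Being positive and in $L^2$, it is eventually decreasing, so that $X>0$ and $X'=X^2-\mu+o(1)$ for large $r$. Fix $\eps>0$. If $X\ge\sqrt\mu+\eps$ at a sufficiently large radius, then $X$ blows up at a finite radius. If $X\le\sqrt\mu-\eps$ at a sufficiently large radius, then $X$ becomes negative. Both are impossible.
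\end{proof}

\section{A pointwise estimate}\label{sec:pointwise}

Throughout this section $N\ge3$ and $0<b\le4/(N-1)$. We set
\[
\kappa=\frac{2b\rho}{b+4},\qquad A=\rho-\kappa\Big(\rho+\frac12\Big)=\rho\,\frac{4-(N-1)b}{b+4},\qquad B=(\kappa+N-3)A .
\]
The assumptions on $N$ and $b$ will be used in the form
\begin{equation}\label{eq:constants}
b\rho\le2,\qquad b\le2,\qquad 0<\kappa<1,\qquad A\ge0,\qquad B\ge0 .
\end{equation}
Define
\[
H=X'-\frac b{p+1}W=X^2-\mu-\frac\nu{s^2}+\frac2{p+1}W,\qquad
\Theta=H+\kappa\Big(CX-\frac1{2s^2}\Big).
\]
From \eqref{eq:riccati} we obtain
\begin{equation}\label{eq:H}
(y^2H)'=2Cy^2\Big(\frac\nu{s^2}-\frac{b\rho}{p+1}W\Big).
\end{equation}
The role of $\Theta$ is explained by the following identity.

\begin{lemma}\label{lem:identity}
$\displaystyle 2P(\mu)\big(1-\theta-\tau(\mu)\big)=\omega\int_0^\infty T^2\,\Theta\,y^2\,dr$.
\end{lemma}
\begin{proof}
All the boundary terms below vanish by Lemma \ref{lem:ends}, because $\rho\ge1$. By \eqref{eq:H},
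\[
(Ty^2H)'=y^2\Big[(1-T^2)H+\frac{2\nu}{s^2}-\frac{2b\rho}{p+1}W\Big].
\]
We integrate, recalling that $H=X'-bW/(p+1)$ and that $(2\rho+1)b/(p+1)=2\theta$:
\[
\int_0^\infty T^2Hy^2=\int_0^\infty y^2\Big(X'+\frac{2\nu}{s^2}\Big)-2\theta\int_0^\infty Wy^2 .
\]
Now $\int y^2X'=2\int y'^2$. Multiplying the equation for $y$ by $y$ gives $\int(y'^2+\nu s^{-2}y^2)=\int(W-\mu)y^2$. Hence
\[
\omega\int_0^\infty T^2Hy^2=2(P-\mu M)-2\theta P .
\]
The rest of $\Theta$ does not contribute, since $T^2y^2\big(CX-\frac1{2s^2}\big)=-\frac12(Ty^2)'$.
\end{proof}

Next we show that $\Theta$ and $v:=Cz\ge0$ solve a closed first order system.

\begin{lemma}\label{lem:system}
Let
\[
\Psi=\kappa^2v-\kappa(2\mu+\kappa\rho)+\frac B{s^2}.
\]
Then
\begin{align}
(s^\kappa y^2\Theta)'&=s^\kappa y^2\,C\,\Psi,\label{eq:Theta}\\
z'&=\frac{p+1}2\Big(\Theta-\frac A{s^2}\Big)+\frac b2\Big(\mu+\frac{\kappa\rho}2-z^2\Big)+\kappa v .\label{eq:z}
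\end{align}
\end{lemma}
\begin{proof}
We have
\[
\Big[y^2\Big(CX-\frac1{2s^2}\Big)\Big]'=Cy^2\Big(X'-2X^2+\frac1{s^2}\Big).
\]
Together with \eqref{eq:H}, this gives
\[
\frac{(s^\kappa y^2\Theta)'}{s^\kappa y^2C}
=\frac{2\nu+\kappa}{s^2}-\frac{2b\rho}{p+1}W+\kappa(X'+H-2X^2)+\kappa^2\Big(CX-\frac1{2s^2}\Big).
\]
By \eqref{eq:riccati},
\[
X'+H-2X^2=-2\mu-\frac{2\nu}{s^2}+\frac{p+3}{p+1}W,
\]
so the terms in $W$ cancel by the choice of $\kappa$. Since $CX=v-\rho-\rho s^{-2}$, what remains is $\kappa^2v-\kappa(2\mu+\kappa\rho)$ plus $s^{-2}$ times
\[
2\nu(1-\kappa)+\kappa-\kappa^2\Big(\rho+\frac12\Big)=(\kappa+2\rho-2)A=B .
\]
This proves \eqref{eq:Theta}.

In terms of $z$, the definition of $\Theta$ and the first equation in \eqref{eq:riccati} become
\[
\Theta=z'-\frac b{p+1}W+\kappa(v-\rho)+\frac A{s^2},\qquad W=z'-z^2+2\rho v+\mu-\rho^2 .
\]
Eliminating $W$ we find
\[
z'=\frac{p+1}2\Big(\Theta-\frac A{s^2}\Big)+\frac b2(\mu-\rho^2-z^2)+b\rho v-\frac{p+1}2\kappa(v-\rho).
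\]
This is \eqref{eq:z}, because $\frac{p+1}2\kappa=b\rho-\kappa$ and $\frac{b\rho}2-\kappa=\frac{b\kappa}4$.
\end{proof}

\begin{proposition}\label{prop:positive}
We have $\Theta\ge0$ on $(0,\infty)$, and $\Theta\to\kappa\sqrt\mu$ as $r\to\infty$.
\end{proposition}
\begin{proof}
The limit follows from Lemma \ref{lem:ends}. Hence $G=s^\kappa y^2\Theta$ is positive for large $r$. Moreover $G=O(r^{\kappa+N-3})\to0$ as $r\to0$. If $\Theta$ is negative somewhere, then $G$ has a negative minimum at some $r_0\in(0,\infty)$. By \eqref{eq:Theta}, at this point
\begin{equation}\label{eq:min}
\Theta<0,\qquad \Psi=0,\qquad \Psi'\ge0 .
\end{equation}
We will show that the first two conditions force $\Psi'<0$. All the quantities below are evaluated at $r_0$.

\paragraph{Step 1.} The equation $\Psi=0$ can be written as
\begin{equation}\label{eq:psi0}
\mu+\frac{\kappa\rho}2=\frac\kappa2v+\frac B{2\kappa s^2},\qquad\text{and it implies}\qquad \rho-v<\frac B{\kappa^2s^2}.
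\end{equation}
We insert it in \eqref{eq:z}, and we discard the negative term containing $\Theta-As^{-2}$. Since $z=Tv$ and $\kappa+b\kappa/4=b\rho/2$, we get
\[
z'<\frac b2\,v\,(\rho-T^2v)+\frac{bB}{4\kappa s^2}.
\]

\paragraph{Step 2.} From $v=Cz$ we have $Tv'=z'-(1-T^2)v$. Therefore
\[
Tv'<\Big(\frac{b\rho}2-1\Big)(1-T^2)v+\frac b2T^2v(\rho-v)+\frac{bB}{4\kappa s^2}.
\]
We estimate the three terms by means of \eqref{eq:constants}. The first one is nonpositive. The second one is nonpositive if $v\ge\rho$. If $v<\rho$, then $\frac b2T^2v\le1$, so by \eqref{eq:psi0} it is at most $B/(\kappa^2s^2)$. The third one is at most $B/(\kappa^2s^2)$, because $b\kappa\le4$. In conclusion, $\kappa^2Tv'<2Bs^{-2}$, that is,
\[
T\Psi'=\kappa^2Tv'-\frac{2B}{s^2}<0 .
\]
This contradicts \eqref{eq:min}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}, point 1]
By Proposition \ref{prop:positive}, the integral in Lemma \ref{lem:identity} is positive.
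\end{proof}

\begin{remark}\label{rem:KL}
The generalized Pohozaev function associated with the weight $s^\kappa$ is $s^\kappa y^2(\Theta+\kappa^2C^2/2)$. Inserted in Lemma \ref{lem:identity}, its positivity would give only $(\mu-\kappa^2/4)M\le(1-\theta)P$, and hence \eqref{eq:PGN} with $\Lambda-\kappa^2/4$ in place of $\Lambda$.
\end{remark}

\section{The sharp inequality}\label{sec:inequality}

\begin{proof}[Proof of Theorem \ref{thm:GN}]
Let $1<p\le1+4/(N-1)$. By Lemma \ref{lem:I}, the function $\log I(\mu)-(1-\theta)\log\mu$ is locally Lipschitz, and almost everywhere its derivative equals $(\tau(\mu)-1+\theta)/\mu$. By Theorem \ref{thm:ratio}, point 1, it is strictly decreasing. By Lemma \ref{lem:I}(iii), its limit as $\mu\to\infty$ is at least $\log I_*$. Thus
\begin{equation}\label{eq:Ilower}
I(\mu)>I_*\,\mu^{1-\theta}\qquad\text{for every }\mu>0 .
\end{equation}
For $u\ne0$ this gives $I_*\|u\|_{p+1}^2<\mu^{\theta-1}(\cK(u)+\mu\cM(u))$. Choosing the optimal $\mu$ in \eqref{eq:young} we obtain \eqref{eq:PGN}.

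To see that the constant is sharp, take $f\in C_c^\infty(\R^N)$, and let $u_\eps(x)=\eps^{-N/2}f(x/\eps)$ in normal coordinates around a point. As $\eps\to0$,
\begin{equation}\label{eq:concentration}
\cM(u_\eps)\to\|f\|_2^2,\qquad \eps^2\cK(u_\eps)\to\|\nabla f\|_2^2,\qquad \eps^{2\theta}\|u_\eps\|_{p+1}^2\to\|f\|_{p+1}^2 .
\end{equation}
Hence any constant which is admissible in \eqref{eq:PGN} is admissible in \eqref{eq:GN}.

Finally, let $N\ge4$, and let $S_N$ be the Euclidean Sobolev constant, so that $S_N\|f\|_{2^*}^2\le\|\nabla f\|_2^2$. In the ball model, the substitution $u=\big((1-|x|^2)/2\big)^{(N-2)/2}f$ preserves the $L^{2^*}$ norm and gives
\[
\cK(u)=\int_{|x|<1}\Big(|\nabla f|^2-\frac{f^2}{(1-|x|^2)^2}\Big)dx\le\int_{|x|<1}\big(|\nabla f|^2-f^2\big)dx .
\]
By \cite[Lemma 1.1]{BN}, there is $u\in C_c^\infty(\HH^N)$ with $\cK(u)<S_N\|u\|_{2^*}^2$. H\"older's inequality shows that $C_{N,p}\le S_N^{-\theta}$, and $\theta\to1$ as $p\to2^*-1$. So this fixed $u$ satisfies the opposite of \eqref{eq:PGN} when $p$ is close to $2^*-1$.
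\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:keller}]
Given $\gamma>0$, let $q=\gamma+N/2$ and define $p$ by $q=(p+1)/(p-1)$. Then $1-\theta=\gamma/q$. The condition $\gamma\ge1/2$ is equivalent to $p\le1+4/(N-1)$, and $\gamma\to0$ corresponds to $p\to2^*-1$.

We recall the usual duality argument. The supremum of $\int V|u|^2$ over $\|V_+\|_q\le a$ is $a\|u\|_{p+1}^2$. Therefore $-\Delta-V\ge\Lambda-\mu$ holds for all such $V$ if and only if $a\le I(\mu)$. It follows that the eigenvalue bound holds with a constant $L$ if and only if
\[
I(\mu)\ge L^{-1/q}\mu^{1-\theta}\qquad\text{for all }\mu>0 .
\]
The same argument in $\R^N$ gives $L^{(1)}_{\gamma,N}=I_*^{-q}$. By \eqref{eq:young}, the three claims are then those of Theorem \ref{thm:GN}.
\end{proof}

\section{Monotonicity in dimension three}\label{sec:three}

In this section $N=3$ and $1<p<5$, so that $\rho=1$, $\nu=0$ and $\omega=4\pi$. All functions are real. Multiplication by $\sinh r$ identifies the radial functions in $H^1(\HH^3)$ with $H_0^1(0,\infty)$. The linearization of \eqref{eq:stat} at $U_\mu$ becomes the self-adjoint operator
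\[
L=-\frac{d^2}{dr^2}+\mu-pW,\qquad D(L)=H^2\cap H^1_0(0,\infty).
\]
Both $y$ and $ry'$ belong to $D(L)$. Since $Wy=s^{-b}y^p$, we have
\begin{equation}\label{eq:L}
Ly=-bWy,\qquad L(ry')=-2\mu y+(2-b\,rC)Wy .
\end{equation}
We denote by $\langle\,\cdot\,\rangle$ the average on $(0,\infty)$ with respect to the measure $Wy^2\,dr$. Chebyshev's inequality will be used in its strict form: if $h$ is nonincreasing and not constant, and $f$ is strictly increasing, then $\langle hf\rangle<\langle h\rangle\langle f\rangle$. It applies to $f=rC$ and to $f=1/W$.

Since $U_\mu$ minimizes $I(\mu)$, the quadratic form of $L$ is nonnegative on the functions $\phi\in H^1_0$ with $\int Wy\phi=0$. For $\phi=gy$ this form equals $\int(g'^2-bWg^2)y^2$. Hence
\begin{equation}\label{eq:morse}
\int_0^\infty g'^2y^2\ge b\min_{c\in\R}\int_0^\infty(g-c)^2Wy^2\qquad\text{whenever }gy\in H_0^1(0,\infty).
\end{equation}

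\begin{lemma}\label{lem:monotone}
Let $\eps\in\{0,1\}$, let $\psi\in D(L)$ solve $L\psi=-\eps y$, and put $h=\psi/y$. Then $h$ is monotone. If $\eps=1$, then $h$ is nonincreasing and not constant.
\end{lemma}
\begin{proof}
The equation for $h$ is
\begin{equation}\label{eq:h}
(y^2h')'=(\eps-bWh)y^2 .
\end{equation}
Suppose that $J=(r_1,r_2)$ is a connected component of $\{h'>0\}$, where $0\le r_1<r_2\le\infty$. The functions
\[
y^2h'=\psi'y-\psi y'\qquad\text{and}\qquad hy^2h'=\psi\psi'+X\psi^2
\]
vanish at both ends of $J$; at $0$ and at $\infty$ this follows from $\psi\in D(L)$ and Lemma \ref{lem:ends}. Let $c$ be the average of $h$ on $J$ with respect to $Wy^2\,dr$. Multiplying \eqref{eq:h} by $h-c$ and integrating over $J$, we get
\begin{equation}\label{eq:onJ}
\int_Jh'^2y^2=b\int_J(h-c)^2Wy^2-\eps\int_J(h-c)y^2 .
\end{equation}
The last integral is positive. Indeed, if $\bar r\in J$ is the point where $h=c$, it equals
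\[
\int_J(h-c)\Big(\frac1W-\frac1{W(\bar r)}\Big)Wy^2,
\]
and both $h$ and $1/W$ are strictly increasing on $J$.

Let $g$ be the continuous function which agrees with $h$ on $J$ and is constant on each component of the complement of $J$. Then $gy\in H_0^1(0,\infty)$. The first term on the right of \eqref{eq:onJ} does not exceed the right-hand side of \eqref{eq:morse}, and it is strictly smaller unless $J=(0,\infty)$. Thus \eqref{eq:onJ} contradicts \eqref{eq:morse}, unless $\eps=0$ and $J=(0,\infty)$.

This proves that $h$ is monotone, and that it is nonincreasing if $\eps=1$. In the latter case \eqref{eq:h} has no constant solution, because $W$ is not constant.
\end{proof}

Under the assumptions of the lemma, pairing \eqref{eq:L} with $\psi$ gives
\begin{equation}\label{eq:pairings}
b\int_0^\infty hWy^2=\eps\int_0^\infty y^2,\qquad
-2\mu\int_0^\infty hy^2+\int_0^\infty h(2-b\,rC)Wy^2=\frac\eps2\int_0^\infty y^2 .
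\end{equation}
The next statement is known \cite{GS,GG}, but its proof is now short.

\begin{lemma}\label{lem:C1}
The kernel of $L$ is trivial, and $\mu\mapsto U_\mu$ is of class $C^1$ with values in $H^1(\HH^3)$.
\end{lemma}
\begin{proof}
Let $L\psi=0$ with $\psi\ne0$. After a change of sign, $h$ is nonincreasing. By \eqref{eq:pairings}, $\langle h\rangle=0$, so $h$ is not constant. Chebyshev's inequality yields $\langle h/W\rangle<0$ and $\langle h\,rC\rangle<0$. Then the left-hand side of the second identity in \eqref{eq:pairings} is positive, while the right-hand side vanishes. Hence the kernel is trivial.

Since $W$ is bounded and tends to zero, $L\colon H_0^1\to H^{-1}$ is a compact perturbation of an isomorphism, and so it is an isomorphism. The implicit function theorem provides a local $C^1$ branch of nonzero radial solutions of $-\Delta u-\Lambda u+\mu u=u_+^p$. They are nonnegative, as one sees by testing with $u_-$, and positive by the strong maximum principle. By uniqueness, they coincide with $U_\mu$.
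\end{proof}

\begin{proposition}\label{prop:slope}
For every $\mu>0$,
\[
\frac{\mu M'(\mu)}{M(\mu)}>\frac{p+1}b\,\tau(\mu)-1 .
\]
\end{proposition}
\begin{proof}
We first compute $\langle rC\rangle$. By the symmetry of $L$ and \eqref{eq:L},
\[
\int_0^\infty yL(ry')=-b\int_0^\infty rs^{-b}y^py'=\frac b{p+1}\int_0^\infty(1-b\,rC)Wy^2 .
\]
That is, $-2\tau+2-b\langle rC\rangle=\frac b{p+1}(1-b\langle rC\rangle)$, or
\begin{equation}\label{eq:rC}
\langle rC\rangle=\frac{p+1}b(1-\tau)-\frac12 .
\end{equation}
Now let $\psi=\partial_\mu y$. Then $L\psi=-y$, and $M'=2\omega\int hy^2$. The identities \eqref{eq:pairings} become
\[
\langle h\rangle=\frac M{bP},\qquad \mu M'=\Big(\frac2b-\frac12\Big)M-bP\langle h\,rC\rangle .
\]
By Lemma \ref{lem:monotone} and Chebyshev's inequality, $bP\langle h\,rC\rangle<M\langle rC\rangle$. Using \eqref{eq:rC} we conclude that
\[
\frac{\mu M'}M>\frac2b-\frac{p+1}b(1-\tau)=\frac{p+1}b\,\tau-1 .\qedhere
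\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}, point 2]
By Lemma \ref{lem:C1}, $\tau$ is of class $C^1$. By \eqref{eq:nehari} and Lemma \ref{lem:I}(ii), $\mu P'/P=\frac{p+1}b\tau$. Therefore
\[
\frac{\mu\tau'}\tau=1+\frac{\mu M'}M-\frac{p+1}b\,\tau,
\]
which is positive by Proposition \ref{prop:slope}.
\end{proof}

\section{Ground states with prescribed mass}\label{sec:ground}

Since $\Lambda$ is the bottom of the spectrum, the infimum of $\cK$ on $\{\cM=m\}$ is zero. Hence $e(m)\le0$ for all $m$ and $p$.

\begin{proof}[Proof of Theorem \ref{thm:critical}]
For $p=1+4/N$ we have $\theta(p+1)=2$, and $C_{N,p}^{(p+1)/2}=\frac{p+1}2\|Q\|_2^{-4/N}$ by \cite{W}. Theorem \ref{thm:GN} applies, and it gives
\[
\cE(u)>\frac12\Big[1-\Big(\frac m{\|Q\|_2^2}\Big)^{2/N}\Big]\cK(u)\qquad\text{whenever }\cM(u)=m .
\]
This proves point 1. If $m>\|Q\|_2^2$, there is $f\in C_c^\infty(\R^N)$ with mass $m$ and negative Euclidean energy. By \eqref{eq:concentration}, the functions $u_\eps$, normalized to have mass $m$, have energy tending to $-\infty$.
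\end{proof}

In the rest of the section $1<p<1+4/N$. Let
\[
S(\mu)=\frac b{2(p+1)}\,I(\mu)^{(p+1)/b}=\cE(U_\mu)+\frac\mu2M(\mu),\qquad g_m(\mu)=S(\mu)-\frac\mu2m .
\]
By Lemma \ref{lem:I}, $S$ is locally Lipschitz, $S(0^+)>0$, and $S'=M/2$ almost everywhere. Moreover $S(\mu)/\mu\to\infty$ as $\mu\to\infty$, because $(1-\theta)(p+1)/b=(p+1)/b-N/2>1$. Thus
\[
m_0:=\min_{\mu>0}\frac{2S(\mu)}\mu
\]
is attained and positive.

\begin{lemma}\label{lem:reduction}
If $m<m_0$, there is no ground state of mass $m$. If $m\ge m_0$, then $e(m)=\min g_m$, and the ground states of mass $m$ are, up to symmetries, the functions $U_\mu$ for which $\mu$ minimizes $g_m$.
\end{lemma}
\begin{proof}
Let $\cM(u)=m$ and $\cE(u)\le0$. Then $\mu:=(\cP(u)-\cK(u))/m$ is positive. Since $\cK(u)+\mu m=\cP(u)$, we have $I(\mu)\le\cP(u)^{b/(p+1)}$, and so
\begin{equation}\label{eq:Eg}
\cE(u)=\frac b{2(p+1)}\cP(u)-\frac\mu2m\ge g_m(\mu).
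\end{equation}
Equality holds only if $u$ minimizes $I(\mu)$ and $\cP(u)=P(\mu)$, that is, only if $u=U_\mu$ up to symmetries. If $m<m_0$, then $g_m>0$, so no such $u$ exists, and $e(m)=0$ is not attained.

If $m\ge m_0$, then $g_m$ has a nonpositive minimum. Let $\mu$ be any minimum point. By Lemma \ref{lem:I}(i), the smooth function
\[
\mu'\longmapsto S(\mu)\Big(1+(\mu'-\mu)\frac{M(\mu)}{P(\mu)}\Big)^{(p+1)/b}-\frac{\mu'}2m
\]
lies above $g_m$ and touches it at $\mu$. Its derivative at $\mu$, which is $(M(\mu)-m)/2$, must vanish. Hence $U_\mu$ has mass $m$ and energy $g_m(\mu)$. Together with \eqref{eq:Eg} and its equality case, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subcritical}]
The statement about existence is contained in Lemma \ref{lem:reduction}. Let $\mu_0$ attain the minimum defining $m_0$. Then
\[
\int_0^{\mu_0}M(\mu)\,d\mu=2S(\mu_0)-2S(0^+)<m_0\mu_0,
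\]
which proves point 1.

Since $g_{m_0}\ge0=g_{m_0}(\mu_0)$, the function $U_{\mu_0}$ is a ground state with mass $m_0$ and zero energy. By \eqref{eq:nehari},
\[
\cE(U_\mu)=\frac12\Big(\frac b{p+1}-\tau(\mu)\Big)P(\mu),
\]
so that $\tau(\mu_0)=b/(p+1)$.

Now let $N=3$. Then $\tau$ is strictly increasing, and therefore $\cE(U_\mu)\le0$ if and only if $\mu\ge\mu_0$. In particular, every ground state is, up to symmetries, some $U_\mu$ with $\mu\ge\mu_0$. For these values of $\mu$, Proposition \ref{prop:slope} gives
\[
\frac{\mu M'(\mu)}{M(\mu)}>\frac{p+1}b\,\tau(\mu)-1\ge0 .
\]
Thus $M$ is strictly increasing on $[\mu_0,\infty)$, and each mass has at most one ground state. Since every $m\ge m_0=M(\mu_0)$ has one, $M$ maps $[\mu_0,\infty)$ onto $[m_0,\infty)$, and every $U_\mu$ with $\mu\ge\mu_0$ is the ground state of its own mass.
\end{proof}

\begin{remark}
For $N=3$ and $m>m_0$, the orbitally stable set of minimizers considered in \cite[Section 6]{CM} and \cite[Section 2.3]{BD} therefore consists of a single orbit of the symmetry group.
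\end{remark}

\end{document}
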